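# A short proof of the Farber–Levine formula for the jumps of the eta-invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber and Levine expressed the jumps of the eta-invariant along an analytic path of flat Hermitian connections through the signatures of a homological linking form. We prove their theorem, in full generality, by a rank count and the computation of one Gram matrix. The proof uses no analytic perturbation theory, and no Hodge or de Rham theorem with parameters. It also gives a sharp bound on the failure of the formula for paths that are only smooth.

## 1. The theorem

Let $M$ be a closed oriented Riemannian manifold of dimension $2l-1$. Let $E$ be a Hermitian vector bundle on $M$, and let $A^k$ be the space of smooth $E$-valued $k$-forms. Wedge and cup products are formed with the metric of $E$ and are conjugate-linear in the second factor. Thus $(a,b)=\int_M a\wedge *b$ is the $L^2$ product.

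Let $\nabla_t=\nabla_0+\Omega_t$, $|t|<\varepsilon$, be flat Hermitian connections on $E$, with $t\mapsto\Omega_t$ analytic in every Sobolev norm. The odd signature operator on $A^{\mathrm{ev}}$ is
$$B_t\phi=i^l(-1)^{p+1}(*\nabla_t-\nabla_t*)\phi,\qquad \phi\in A^{2p}. \tag{1}$$
It is elliptic and self-adjoint, and its square is the Laplacian $\Delta_t=\nabla_t^*\nabla_t+\nabla_t\nabla_t^*$. Write $\eta(B_t)$ for its eta-invariant [APS1].

Let $\mathcal O=\mathbb C\{t\}$ be the ring of convergent power series, with $\bar t=t$, and let $\mathcal M$ be its field of fractions. By Sobolev embedding, $\Omega_t$ is analytic in every $C^r$ norm. Parallel transport along a fixed path solves a linear ODE with analytic parameter, so it is analytic in $t$. These transports define a Hermitian local system $\mathcal V$ with fibres $\mathcal O\otimes E_z$, the *deformation of the monodromy representation*.

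Fix a smooth triangulation of $M$. The simplicial cochains with coefficients in $\mathcal V$ form a complex $(K^\bullet,d)$ of free $\mathcal O$-modules of finite rank. Put
$$T=\text{the torsion submodule of }H^l(M;\mathcal V),\qquad T_j=\{x\in T: t^jx=0\}.$$
We use the same letter for a class and a cocycle representing it. For $x\in T_j$ choose $u\in K^{l-1}$ with $du=t^jx$. The *linking form* is
$$\{x,y\}=t^{-j}\langle u\cup y,[M]\rangle\in\mathcal M/\mathcal O,\qquad y\in T. \tag{2}$$
This is the form of [FL, §1.4], because $t^{-j}u$ represents a Bockstein preimage of $x$.

Put $\kappa=1$ for even $l$ and $\kappa=i$ for odd $l$. Define Hermitian forms
$$[x,y]=\kappa\operatorname{Res}\{x,y\}\ \text{ on }T,\qquad h_j(x,y)=[t^{j-1}x,y]\ \text{ on }T_j\quad(j\ge1).$$
Let $\sigma_j$ be the signature of $h_j$. It vanishes for large $j$. (In [FL, §2.4] one first divides $T_j$ by $tT_{j+1}$. This subspace lies in the radical of $h_j$, so the signature is the same.)

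**Theorem 1** (Farber–Levine [FL, Theorem 1.5]).
$$\lim_{t\to0^+}\eta(B_t)=\eta(B_0)+\sum_{j\ge1}\sigma_j,\qquad \lim_{t\to0^-}\eta(B_t)=\eta(B_0)+\sum_{j\ge1}(-1)^j\sigma_j .$$

## 2. Earlier proofs and what is new

I know of two earlier computations of these jumps in this generality.

**Farber and Levine** [FL, §§2–6] take the Rellich–Kato analytic eigenbasis of $B_t$ and show that it is analytic in all Sobolev norms. With it they express the jumps through a second, analytic, linking form. To compare the two linking forms they use a Hodge decomposition over $\mathcal O$, proved in [F], and a de Rham theorem for germs of analytic curves of forms. They then split off hyperbolic summands.

**Kirk and Klassen** [KK] express the answer through Massey products. They also start from the Rellich–Kato eigenbasis. They construct a sequence of cochain complexes, each the cohomology of the previous one. They develop Hodge theory at every stage and match the stages with the derivatives of the eigenvalues.

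The operator-theoretic part of these arguments has since been developed as the theory of partial signatures [GPP]. That theory computes spectral flow from the Taylor coefficients of an operator family. To obtain Theorem 1 from it, one must still identify the result with the signatures of (2).

**The new proof** never follows an eigenvalue or an eigenvector as a function of $t$. The jump is the signature of a finite-dimensional Hermitian form $Q_t$. The key observation is that Betti numbers alone determine the *rank* $N$ of $Q_t$. To find the signature, it then suffices to exhibit $N$ vectors with a known invertible Gram matrix. Forms that are polynomial in $t$ supply these vectors. The replacements are as follows.

| In [FL] | Here |
|---|---|
| Analytic eigenbasis, its Sobolev regularity, and the analytic linking form | One Cauchy–Schwarz inequality |
| Hodge decomposition over $\mathcal O$ | Rank–nullity in two finite-dimensional complexes |
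| De Rham theorem for analytic germs | The ordinary de Rham theorem in finite rank |
| Splitting off hyperbolic linking forms | A trace |

Analyticity is used only to evaluate the Smith normal form of one finite matrix at $t\neq0$. For this reason the argument also yields Theorem 2 below, on smooth paths.

Several ingredients are old. The reduction to the middle degree goes back to [APS1, §4]. The few lines of linear algebra ending Step 2 reprove an observation of [FL, §2]. Polynomial approximate solutions occur in [FL, §3.12], [KK, §2] and [GPP]. Combining approximate eigenvectors with a dimension count is familiar from the study of the Witten Laplacian [HS].

## 3. Classical facts used

We use the following four facts. All four also underlie [FL].

**(I) Hodge theory for a single connection.** In each degree, $\Delta_t$ has an $L^2$-orthonormal basis of smooth eigenforms. For any $c>0$, those with eigenvalue less than $c$ span a finite-dimensional subcomplex of $(A^\bullet,\nabla_t)$ with the same cohomology. We write $b_k(t)$ for the dimension of this cohomology in degree $k$.

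**(II) Continuity.** Suppose $\delta>0$ and $\delta^2$ is not an eigenvalue of $\Delta_0$. For $t$ near $0$, the number of eigenvalues of $\Delta_t|A^k$ below $\delta^2$ is constant [Ka, Ch. IV, §3]. Moreover,
$$\eta(B_t)-\sum_{\lambda\in\operatorname{spec}B_t,\ |\lambda|<\delta}\operatorname{sgn}\lambda$$
is continuous near $t=0$ ([APS3, §2]; see also [KL, §3]). Eigenvalues are counted with multiplicity. Both statements hold for any smooth path, and neither says anything about the signs of the small eigenvalues.

**(III) De Rham's theorem.** For a flat bundle of finite rank, unitary or not, de Rham cohomology is isomorphic to cohomology with coefficients in the local system of flat sections. The isomorphism is natural, commutes with connecting homomorphisms, and takes wedge products to cup products [Br, Chs. II–III].

**(IV) Poincaré duality.** The form (2) is well defined, $\mathcal O$-linear in $x$, $(-1)^l$-Hermitian and nondegenerate.

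Fact (IV) is part of the setting of Theorem 1, but we recall why nondegeneracy holds. The Poincaré dual of a class $y\ne0$ is detected by some homomorphism to $\mathcal M/\mathcal O$. Since $\mathcal M/\mathcal O$ is an injective $\mathcal O$-module, this homomorphism is evaluation against a class in $H^{l-1}(M;\mathcal V\otimes\mathcal M/\mathcal O)$. The Bockstein $x$ of that class satisfies $\{x,y\}\neq0$.

## 4. Proof of Theorem 1

Choose $\delta>0$ so that $\Delta_0$ has no eigenvalue in $(0,\delta^2]$. Let $F_t^k\subset A^k$ be the span of the eigenforms of $\Delta_t$ with eigenvalue less than $\delta^2$. Throughout, $t$ is real and small. By (I) and (II),
$$\dim F_t^k=b_k(0),\qquad \eta(B_t)=\eta(B_0)+\operatorname{sign}(B_t|F_t^{\mathrm{ev}})+o(1). \tag{3}$$

### Step 1. The jump is the signature of a form in degree $l-1$

Define $C_t=\bar\kappa *\nabla_t$ on $A^{l-1}$. In odd dimensions $**=1$, and $\nabla_t^*=(-1)^k*\nabla_t*$ on $A^k$. Hence $C_t$ is symmetric, $C_t^2=\nabla_t^*\nabla_t$, and
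$$(a,C_tb)=\kappa\int_M a\wedge\nabla_tb. \tag{4}$$
Flatness gives $C_t^3=C_t\Delta_t=\Delta_tC_t$. So $C_t$ preserves the $\mu^2$-eigenspace of $\Delta_t$ in $A^{l-1}$, and its eigenvalues there lie in $\{0,\pm\mu\}$.

Let $Q_t$ be the Hermitian form (4) restricted to $F_t^{l-1}$. We claim that
$$\eta(B_t)=\eta(B_0)+\operatorname{sign}Q_t+o(1). \tag{5}$$

Write $B_t$ as a block matrix according to the degree of forms. By (1), its only nonzero diagonal block is

- $-i*\nabla_t=C_t$ on $A^{l-1}$, if $l$ is odd;
- $\nabla_t*=*\,C_t\,*$ on $A^l$, if $l$ is even.

The Laplacian preserves degrees and commutes with $*$. Therefore $B_t$ and $C_t$ have the same trace on the $\mu^2$-eigenspaces of $\Delta_t$ in $A^{\mathrm{ev}}$ and $A^{l-1}$ respectively. For $\mu>0$, each trace is $\mu$ times the corresponding signature. For $\mu=0$, both operators vanish. Summing the signatures over $\mu<\delta$ and using (3) gives (5).

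### Step 2. The rank of $Q_t$

We show that for small $t\ne0$,
$$\operatorname{rank}Q_t=\dim T_1=\sum_{j\geq1}\operatorname{rank}h_j. \tag{6}$$

Let $m_k(t)$ be the rank of $\nabla_t:F^k_t\to F^{k+1}_t$. Then $m_k(0)=0$ and $\operatorname{rank}Q_t=m_{l-1}(t)$. Let $r_k(t)$ be the rank of the matrix of $d:K^k\to K^{k+1}$ evaluated at $t$.

The complex $K^\bullet$ evaluated at $t$ is the simplicial cochain complex of $\nabla_t$. By (I) and (III), both it and $F_t^\bullet$ have Betti numbers $b_k(t)$. In both complexes the dimensions of the terms are independent of $t$. Rank–nullity gives
$$m_k(t)+m_{k-1}(t)=b_k(0)-b_k(t)=\big(r_k(t)-r_k(0)\big)+\big(r_{k-1}(t)-r_{k-1}(0)\big).$$
All ranks vanish for $k=-1$, so by induction $m_k(t)=r_k(t)-r_k(0)$. In particular,
$$\operatorname{rank}Q_t=r_{l-1}(t)-r_{l-1}(0). \tag{7}$$

Put $d:K^{l-1}\to K^l$ in Smith normal form over $\mathcal O$, with nonzero diagonal entries $t^{e_1},\dots,t^{e_n}$. Since $K^{l+1}$ is torsion-free, $T$ is the torsion submodule of the cokernel of this map. Thus $T\cong\bigoplus_\nu\mathcal O/t^{e_\nu}\mathcal O$. For small $t\ne0$, both $\dim T_1$ and the right side of (7) count the indices with $e_\nu>0$. This is the first equality in (6).

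For the second, put $W_j=t^{j-1}T_j=T_1\cap t^{j-1}T$. By (IV), the form $[\ ,\ ]$ is nondegenerate on the finite-dimensional space $T$, and multiplication by $t$ is self-adjoint. Hence $T_j^\perp=t^jT$. So $x\in T_j$ lies in the radical of $h_j$ exactly when $t^{j-1}x\in W_{j+1}$. It follows that
$$\operatorname{rank}h_j=\dim W_j-\dim W_{j+1}.$$
The sum over $j$ telescopes to $\dim W_1=\dim T_1$.

### Step 3. Polynomial test forms

Fix $j\ge1$. We attach to each $x\in T_j$ a polynomial $a_x(t)$ with coefficients in $A^{l-1}$, and a form $f_x\in A^l$, such that
$$\nabla_ta_x(t)=t^jf_x+O(t^{j+1}),\qquad h_j(x,y)=\kappa\int_M a_x(0)\wedge f_y\quad(x,y\in T_j). \tag{8}$$
The error term is uniform on $M$.

The Taylor series of $\nabla_t$ defines a flat connection on the finite-rank bundle
$$E_j=E\otimes\mathbb C[t]/(t^j).$$
Expanding the parallel transport equation in powers of $t$ shows that its local system is $\mathcal V/t^j\mathcal V$. There is an exact sequence of flat bundles
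$$0\longrightarrow E_1\xrightarrow{\ t^j\ }E_{j+1}\longrightarrow E_j\longrightarrow0,\qquad E_1=(E,\nabla_0).$$

Choose $u$ with $du=t^jx$. Modulo $t^j$ it is a cocycle, so it defines a class in $H^{l-1}(M;E_j)$. Reduction modulo $t$ sends this class to the class of $u(0)$. The connecting homomorphism sends it to the class of $x(0)$.

By (III), the class is represented by a closed $E_j$-valued form. Such a form is a polynomial $a_x(t)$ of degree less than $j$ with $\nabla_ta_x(t)\equiv0$ modulo $t^j$. Let $f_x$ be the coefficient of $t^j$ in $\nabla_ta_x(t)$. Taylor's theorem gives the first formula in (8).

In de Rham cohomology, reduction modulo $t$ and the connecting homomorphism send $a_x$ to $a_x(0)$ and $f_x$. So these forms represent the classes of $u(0)$ and $x(0)$. By (2) and (III),
$$h_j(x,y)=\kappa\operatorname{Res}\big(t^{-1}\langle u\cup y,[M]\rangle\big)=\kappa\langle u(0)\cup y(0),[M]\rangle=\kappa\int_M a_x(0)\wedge f_y .$$

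### Step 4. The Gram matrix

For each $j$, choose an $h_j$-orthogonal basis of $T_j$ whose vectors have squares $0$ or $\pm1$. Discard the vectors of square $0$. List the remaining vectors, for all $j$, as $x_1,\dots,x_N$, where $x_\alpha$ comes from $h_{j_\alpha}$ and has square $\epsilon_\alpha=\pm1$. By (6), $N=\operatorname{rank}Q_t$ for small $t\neq0$.

Let $a_\alpha,f_\alpha$ be the forms that Step 3 attaches to $x_\alpha\in T_{j_\alpha}$. Let $t\to0$ with fixed sign $s=\pm1$, and put
$$v_\alpha=|t|^{-j_\alpha/2}\,a_\alpha(t)\in A^{l-1}.$$
By (4) and (8),
$$\|C_tv_\alpha\|=O(|t|^{j_\alpha/2})\longrightarrow0 \tag{9}$$
and
$$(v_\alpha,C_tv_\beta)=s^{j_\beta}\,|t|^{(j_\beta-j_\alpha)/2}\Big(\kappa\int_M a_\alpha(0)\wedge f_\beta+O(t)\Big).$$
This tends to $0$ if $j_\alpha<j_\beta$. By Hermitian symmetry it also tends to $0$ if $j_\alpha>j_\beta$. If $j_\alpha=j_\beta=j$, it tends to $s^jh_j(x_\alpha,x_\beta)$. Therefore
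$$\big((v_\alpha,C_tv_\beta)\big)_{\alpha,\beta}\longrightarrow G:=\operatorname{diag}(s^{j_\alpha}\epsilon_\alpha). \tag{10}$$

Let $P_t$ be the orthogonal projection onto $F_t^{l-1}$. By (I) and Step 1, the orthogonal complement of $F_t^{l-1}$ has an orthonormal basis of smooth eigenforms $\phi_n$ of $C_t$. Each of their eigenvalues $\lambda_n$ is either $0$ or at least $\delta$ in absolute value. In both cases $|\lambda_n|\le\lambda_n^2/\delta$. For $v,w\in A^{l-1}$, Cauchy–Schwarz gives
$$\big|(v,C_tw)-Q_t(P_tv,P_tw)\big|=\Big|\sum_n\lambda_n(v,\phi_n)\overline{(w,\phi_n)}\Big|\le\delta^{-1}\|C_tv\|\,\|C_tw\|. \tag{11}$$

By (9)–(11), the Gram matrix of $Q_t$ on $P_tv_1,\dots,P_tv_N$ tends to the invertible matrix $G$. So for small $t$ of sign $s$, these vectors span an $N$-dimensional subspace on which $Q_t$ is nondegenerate and has the signature of $G$. Since $Q_t$ has rank $N$, it vanishes on the $Q_t$-orthogonal complement of this subspace. Hence
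$$\operatorname{sign}Q_t=\operatorname{sign}G=\sum_{j\ge1}s^j\sigma_j .$$
Together with (5), this proves Theorem 1. ∎

## 5. Smooth paths

Now let $\nabla_t$ be only a $C^\infty$ path of flat Hermitian connections. The Taylor series of parallel transport define a local system $\widehat{\mathcal V}$ over $\mathbb C[[t]]$. Define $\sigma_j$ as in §1, with $\mathbb C[[t]]$ in place of $\mathcal O$. Let $\hat b$ be the rank of the module $H^l(M;\widehat{\mathcal V})$.

**Theorem 2.** *As $t\to0$ through nonzero values,*
$$\Big|\eta(B_t)-\eta(B_0)-\sum_{j\ge1}(\operatorname{sgn}t)^j\sigma_j\Big|\le\hat b-b_l(t)+o(1).$$
*In particular, the formulas of Theorem 1 hold for every smooth path for which $H^l(M;\widehat{\mathcal V})$ is a torsion module.*

*Proof.* The simplicial coboundary matrices of $\nabla_t$ are now smooth in $t$. Let $r_k(t)$ be their ranks, and let $\hat r_k$ be the ranks of their Taylor series over $\mathbb C((t))$. A minor with nonzero Taylor series is nonzero for small $t\ne0$, so $r_k(t)\ge\hat r_k$.

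Steps 1 and 3, formula (7), and the second equality in (6) are unchanged. The Smith normal form over $\mathbb C[[t]]$ gives
$$N=\dim T_1=\hat r_{l-1}-r_{l-1}(0).$$
Step 4 still produces an $N$-dimensional nondegenerate subspace of signature $\sum_j s^j\sigma_j$. By (7), the rank of $Q_t$ on its $Q_t$-orthogonal complement is
$$r_{l-1}(t)-\hat r_{l-1}\le\big(r_{l-1}(t)-\hat r_{l-1}\big)+\big(r_l(t)-\hat r_l\big)=\hat b-b_l(t).$$
This rank bounds the absolute value of the signature of the complement. Now apply (5). ∎

**Example.** On $M=\mathbb R/\mathbb Z$, let $\nabla_t=d+2\pi i\,g(t)\,d\theta$ on the trivial line bundle, with $g$ real and $g(0)=0$. The eigenvalues of $B_t$ are $2\pi(n+g(t))$ for $n\in\mathbb Z$. So $\eta(B_t)=\operatorname{sgn}g(t)-2g(t)$ for small $t$.

If $g(t)=t^j$, then $T\cong\mathcal O/t^j\mathcal O$. For a suitable generator $x$ we can take $a_x=1$ and $f_x=2\pi i\,d\theta$ in (8). This gives $h_j(x,x)=2\pi$ and $\sigma_j=1$, in agreement with the jumps $(\pm1)^j$.

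If $g(t)=e^{-1/t^2}$, then all $\sigma_j$ vanish, both jumps equal $1$, and $\hat b-b_1(t)=1$. So the bound in Theorem 2 is attained, and analyticity cannot simply be dropped from Theorem 1.
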